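\documentclass[a4paper]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\GP}{\Game\mathbf{\Pi}^0_3}

\title{Cops, robbers, and orders on pairs of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is weakly cop-win if one cop can either catch a robber or stop him from visiting any vertex infinitely often. Lehner proved that every constructible graph is weakly cop-win. We replace constructibility by a domination condition for orders on pairs of vertices which is necessary as well as sufficient. For countable graphs the order can be chosen to be linear.

We then determine the exact complexity of the property. The weakly cop-win graphs form a complete $\GP$ set, and no analytic or coanalytic condition characterises them, even among locally finite, locally constructible graphs. We also construct a cop-win graph and a locally finite weakly cop-win graph which are not locally constructible.

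Finally, we show that Lehner's conjecture on time dependent strategies is true for countable graphs and false in general.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the game of cops and robbers, which goes back to Nowakowski and Winkler~\cite{NW} and Quilliot~\cite{Q}, a cop and a robber take turns walking along the edges of a graph. The graph is called cop-win if the cop can always land on the robber's vertex. We refer to~\cite{BN} for background. The theory starts from the following result, in which constructible means that the graph can be built from a single vertex by adding dominated vertices one at a time.

\begin{thm}[\cite{NW,Q}]
\label{thm:finite}
A finite graph is cop-win if and only if it is constructible.
\end{thm}

A ray is constructible, but the robber escapes by running along it. Following earlier work of Chastand, Laviolette, and Polat~\cite{CLP}, Lehner~\cite{L} therefore let the cop win also when the robber visits each vertex only finitely often. He called the graphs on which she wins in this sense weakly cop-win, and his main result extends one half of Theorem~\ref{thm:finite}.

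\begin{thm}[Lehner~\cite{L}]
\label{thm:lehner}
Every constructible graph is weakly cop-win.
\end{thm}

Lehner asked whether the converse holds. Evron, Solomon, and Stahl~\cite{ESS} showed that it does not, and Ivan, Leader, and Walters~\cite{ILW} even found a cop-win graph which is not constructible. The latter authors went on to study locally constructible graphs, in which every finite set lies in a finite constructible induced subgraph. They proved that such a graph is weakly cop-win if its finite pieces can be constructed consistently. They also showed that some extra hypothesis is needed, even for locally finite graphs. As far as we know, no necessary and sufficient condition has been given, and it has been open whether local constructibility is necessary.

In this paper we turn Theorem~\ref{thm:lehner} into an equivalence. Instead of the vertices we order the pairs $(c,r)$ of non-adjacent vertices. We ask that some neighbour of $c$ dominates $r$ once the earlier pairs are counted as edges, and that the order is well founded when $r$ is held fixed. We call graphs with such an order weakly constructible, and prove that they are exactly the weakly cop-win graphs. For partial orders this is a short translation between strategies and orders. For countable graphs more is true: the order can be made linear, and it exists even if the cop is only known to win with the help of memory. The sufficient conditions of \cite{L} and \cite{ILW} are both special cases.

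One would prefer a criterion which stays closer to constructibility, and most of our work goes into showing that there is none of the expected kinds. First, local constructibility is not necessary. It fails for some locally finite weakly cop-win graph, and also for some cop-win graph. Second, the game on locally finite, locally constructible graphs can simulate every infinite game with an $F_{\sigma\delta}$ winning set. This determines the descriptive complexity of being weakly cop-win exactly. In particular, it rules out every analytic or coanalytic characterisation, such as the existence of a linear order of the vertices subject to a Borel condition, or the absence of countably many forbidden subgraphs.

We also settle the conjecture from~\cite{L} that a cop who may consult the number of the current round wins on no more graphs than one who may not. It holds for countable graphs and fails for a graph of cardinality $2^{\aleph_0}$. If she may consult the whole history, the corresponding statement already fails in cardinality $\aleph_1$.

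Sections~\ref{sec:basic} and~\ref{sec:rules} contain definitions and two auxiliary lemmas. The characterisation, Theorems~\ref{thm:main} and~\ref{thm:countable}, is proved in Section~\ref{sec:pairs}, and the earlier sufficient conditions are derived from it in Section~\ref{sec:vertices}. Section~\ref{sec:local} contains the graphs which are not locally constructible. In Section~\ref{sec:complexity} we prove Theorem~\ref{thm:complete} on the complexity of the game, and Section~\ref{sec:uncountable} deals with uncountable graphs. Some open questions are collected at the end.

\section{Basic notions and auxiliary results}
\label{sec:basic}

We write $\N=\{0,1,2,\dots\}$. Graphs are non-empty, undirected, and reflexive, so every vertex $v$ belongs to its own neighbourhood $N(v)$. A vertex $u\neq v$ \emph{dominates} $v$ if $N(v)\subseteq N(u)$.

Let $G=(V,E)$ be a graph and let $<$ be a linear order on $V$. Write $G_{\le v}$ for the subgraph induced by the vertices $u\le v$. A \emph{domination map} for $<$ is a map $\delta\colon V\to V$ which fixes the least vertex, if there is one, and sends every other vertex $v$ to a vertex dominating $v$ in $G_{\le v}$. The graph is \emph{constructible} if some well order of $V$ has a domination map. It is \emph{locally constructible} if every finite set of vertices lies in a finite constructible induced subgraph.

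The \emph{trail} of $v$ is the sequence $v,\delta(v),\delta^2(v),\dots$. We call $\delta$ \emph{confluent} if any two trails have a vertex in common. This is automatic for a well order, where all trails reach the least vertex. The next lemma is a version of an argument used in \cite{IKK,L,ILW}.

\begin{lem}
\label{lem:trail}
Let $\delta$ be a confluent domination map, let $r$ and $r'$ be adjacent, and let $x$ lie on the trail of $r$. Then the trail of $r'$ has a first vertex $y$ with $y\le x$, and $y$ is adjacent to $x$.
\end{lem}

\begin{proof}
The vertex $y$ exists because the trail of $r'$ meets the trail of $x$. We move a pair $(a,b)$ of adjacent vertices along the two trails, starting from $(r,r')$ and never passing $x$ or $y$. If $(a,b)\ne(x,y)$, then $\max\{a,b\}>x$. Replace one entry equal to this maximum by its image under $\delta$. By domination the entries stay adjacent, and after finitely many steps we arrive at $(x,y)$.
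\end{proof}

Call a set $R$ of edges \emph{even} if it contains no loop and every closed walk of length $3$ traverses $R$ an even number of times.

\begin{lem}
\label{lem:parity}
If $R$ is an even set of edges in a finite constructible graph, then every closed walk traverses $R$ an even number of times.
\end{lem}

\begin{proof}
We use induction on the number of vertices, the case of one vertex being clear. Let $v$ be the last vertex and let $u=\delta(v)$. We may assume that the walk has positive length and uses no loops. Replace each passage $xvy$ through $v$ by $xuy$. This does not change the parity, since $xvux$ and $uvyu$ are closed walks of length $3$. The new walk lies in the constructible graph $G-v$.
\end{proof}

\section{The rules of the game}
\label{sec:rules}

We use the conventions of~\cite{L}. The cop chooses a vertex in round $0$ and the robber chooses one in round $1$. After that the cop moves in the even rounds and the robber in the odd rounds, each to a neighbour of their current vertex. The robber is \emph{caught} when the two are at the same vertex. He \emph{visits} a vertex whenever he is there at the end of an odd round, so standing still counts as another visit. By the \emph{position} $(c,r)$ we mean that the cop is at $c$, the robber is at $r$, and it is her turn.

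A \emph{strategy} of the cop consists of a starting vertex and a map $S$ which assigns a neighbour of $c$ to each position $(c,r)$. In a \emph{time dependent strategy} her move may also depend on the number of the round, and in a \emph{history dependent strategy} it may depend on all previous moves.

A strategy of any of these kinds is \emph{winning} if the robber is always caught. It is \emph{weakly winning} if in every play he is caught or visits each vertex only finitely often. A graph is \emph{cop-win} if the cop has a winning strategy, and \emph{weakly cop-win} if she has a weakly winning strategy, where both refer to the first and narrowest kind. On finite graphs the two notions agree. If there is a weakly winning strategy of any kind, then the graph is connected, since otherwise the robber could stand still in another component.

\section{Weakly constructible graphs}
\label{sec:pairs}

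Let $P$ be the set of ordered pairs of non-adjacent vertices of $G$. A \emph{dominating pair order} is a strict partial order $\prec$ on $P$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item For every $(c,r)\in P$ there is $c'\in N(c)$ such that every $r'\in N(r)$ is adjacent to $c'$ or satisfies $(c',r')\prec(c,r)$.
\item For no vertex $r$ is there an infinite sequence $(c_0,r)\succ(c_1,r)\succ\cdots$.
\end{enumerate}
We call $G$ \emph{weakly constructible} if it has a dominating pair order. Requiring the whole order to be well founded would give a form of the relational characterisation of cop-win graphs in~\cite{NW}, see also~\cite{CM}.

\begin{thm}
\label{thm:main}
A graph is weakly cop-win if and only if it is weakly constructible.
\end{thm}

\begin{proof}
Let $\prec$ be a dominating pair order. The cop starts anywhere. In position $(c,r)$ she catches the robber if $(c,r)\notin P$, and otherwise she moves to a fixed vertex $c'$ as in (P1). If he is never caught, the positions form a descending sequence in $P$. By (P2) he visits no vertex infinitely often.

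Conversely, let $S$ be a weakly winning strategy with starting vertex $c_0$. Let $W$ be the set of positions from which $S$ is weakly winning. It contains $(c_0,r)$ for every $r$. For $(c,r)\in P$ put $S'(c,r)=S(c,r)$ if $(c,r)\in W$, and otherwise let $S'(c,r)$ be a neighbour of $c$ which is closer to $c_0$. For elements of $P$ write $(c,r)\to(c',r')$ if $c'=S'(c,r)$ and $r'\in N(r)$.

An infinite directed walk with respect to $\to$ enters $W$ after finitely many steps. It then stays in $W$ and is a play according to $S$, so no vertex occurs infinitely often as its second coordinate. Put $(c',r')\prec(c,r)$ if there is a directed walk of positive length from $(c,r)$ to $(c',r')$. By what we have just seen, this transitive relation is irreflexive and satisfies (P2). It satisfies (P1) with $c'=S'(c,r)$.
\end{proof}

For countable graphs we can start from a weaker assumption and obtain a stronger conclusion. The equivalence of (i) and (ii) below can also be deduced from the positional determinacy of parity games with priorities in $\N$, due to Gr\"adel and Walukiewicz~\cite{GW}. Our proof uses ordinal signatures, a standard tool from that area.

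\begin{thm}
\label{thm:countable}
For a countable graph $G$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The cop has a weakly winning history dependent strategy.
\item $G$ is weakly cop-win.
\item There is a linear order on $P$ which satisfies \textup{(P1)} and in which, for each vertex $r$, the pairs with second coordinate $r$ are well ordered.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, (iii) implies (ii), and (ii) trivially implies (i). Assume (i) and enumerate the vertices as $v_0,v_1,\dots$. From every position the cop can walk to her starting vertex and then pretend that the game has just begun. So for each position in $P$ we can fix a history dependent strategy which is weakly winning from there.

Let $F$ be the set of non-empty finite sequences of elements of $P$ which occur as the successive positions of a play in which the cop uses the strategy fixed for the first of them. Say that $p\in F$ \emph{ends at} $v$ if the robber is at $v$ in its last position. There is no infinite chain of proper extensions in $F$ all of which end at the same vertex. Hence for every $n$ we can define ordinals by the recursion
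\[
\alpha_n(p)=\sup\{\alpha_n(q)+1\mid q\in F\text{ properly extends $p$ and ends at }v_n\}.
\]
If $q$ properly extends $p$ and ends at $v_m$, then
\begin{equation}
\label{eq:rank}
\alpha_i(q)\le\alpha_i(p)\text{ for all }i,\qquad\text{and}\qquad\alpha_m(q)<\alpha_m(p).
\end{equation}
For $(c,v_n)\in P$ let $\beta(c,v_n)$ be the lexicographically least of the sequences $(\alpha_0(p),\dots,\alpha_n(p))$, where $p$ ranges over the elements of $F$ with last position $(c,v_n)$.

We compare finite sequences of ordinals in the Kleene--Brouwer order: $\gamma$ is smaller than $\beta$ if it properly extends $\beta$, or if it is smaller in the first place where the two differ. This order is linear, and the sequences of any fixed length are well ordered by it. Order $P$ by the values of $\beta$, breaking ties by the index of the first coordinate. Since the length of $\beta(c,r)$ determines $r$ and conversely, we obtain a linear order in which the pairs with a given second coordinate are well ordered.

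To check (P1), let $p$ attain the minimum in the definition of $\beta(c,v_n)$ and let $c'$ be the cop's move after $p$. Let $v_m\in N(v_n)$ be non-adjacent to $c'$. Appending $(c',v_m)$ to $p$ gives some $q\in F$. Put $\gamma=(\alpha_0(q),\dots,\alpha_m(q))$. By \eqref{eq:rank}, if $\gamma$ and $\beta(c,v_n)$ differ in some place, then $\gamma$ is smaller there. If $m\le n$, they do differ in place $m$. If $m>n$ and they do not differ, then $\gamma$ properly extends $\beta(c,v_n)$. In all cases $\beta(c',v_m)\le\gamma<\beta(c,v_n)$.
\end{proof}

In particular, Lehner's conjecture on time dependent strategies holds for countable graphs.

\section{Orders on the vertices}
\label{sec:vertices}

We now explain how an order on the vertices gives rise to one on pairs. The resulting statement contains Theorem~\ref{thm:lehner}, but needs neither a well order nor a least vertex. The moves of the cop behind it are those used in \cite{L,ILW}.

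\begin{thm}
\label{thm:confluent}
If some linear order on the vertices of $G$ has a confluent domination map, then $G$ is weakly constructible, and hence weakly cop-win.
\end{thm}

\begin{proof}
Call $(c,r)\in P$ \emph{near} if $c$ has a neighbour on the trail of $r$, and \emph{far} otherwise. For a near pair let $k\ge1$ be minimal with $\delta^k(r)\in N(c)$, and put $\xi(c,r)=\delta^{k-1}(r)$. Let $(c',r')\prec(c,r)$ in each of the following cases:
\begin{itemize}
\item both pairs are near and $\xi(c',r')>\xi(c,r)$;
\item $(c',r')$ is near and $(c,r)$ is far;
\item both pairs are far and $c'\ne c$ lies on the trail of $c$.
\end{itemize}
This is a strict partial order. A descending sequence with fixed second coordinate $r$ contains only finitely many far pairs, because the trail of its first vertex $c_0$ eventually joins the trail of $r$. It contains only finitely many near pairs, because a trail contains no infinite increasing sequence. So (P2) holds.

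If $(c,r)$ is far, then $c$ is not the least vertex, as that vertex lies on every trail. Thus $c'=\delta(c)$ satisfies (P1). If $(c,r)$ is near, let $x=\xi(c,r)$ and $c'=\delta(x)$. Then $c'\in N(c)$ and $x\notin N(c)$, so $c'\neq x$. Let $r'\in N(r)$ be non-adjacent to $c'$ and take $y$ as in Lemma~\ref{lem:trail}. Since $c'$ dominates $x$ in $G_{\le x}$, it is adjacent to $y$. Hence $(c',r')$ is near, and $\xi(c',r')$ comes before $y$ on the trail of $r'$. By the choice of $y$ this means $\xi(c',r')>x$, which proves (P1).
\end{proof}

Following~\cite{ILW}, call $G$ \emph{consistently locally constructible} if it is the union of a nested sequence of finite constructible induced subgraphs $G_i$, with least vertices $o_i$ and domination maps $\delta_i$, such that $\delta_i$ and $\delta_j$ agree on the common vertices of $G_i-o_i$ and $G_j-o_j$.

These graphs are covered by Theorem~\ref{thm:confluent} as well. Pass to a subsequence such that any two vertices are ordered in the same way in all but finitely many $G_i$, and such that the $o_i$ are either all equal or pairwise distinct. Give $V$ the limit order. Let $\delta$ agree with $\delta_i$ on $G_i-o_i$ for every $i$, and let it fix the common least vertex if there is one. Then $\delta$ is a domination map, since each instance of the definition can be checked in a large $G_i$. It is confluent, since the trails of all vertices of $G_i$ contain $o_i$.

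\section{Local constructibility is not necessary}
\label{sec:local}

\begin{thm}
\label{thm:notlocal}
There are a locally finite weakly cop-win graph $T$ and a countable cop-win graph $T^+$, each of which contains a $4$-cycle lying in no finite constructible subgraph. In particular, neither graph is locally constructible.
\end{thm}

We iterate a variant of Mycielski's construction~\cite{My}. Let $M_0$ be a $4$-cycle and let $a_0$ be one of its vertices. Colour one edge of the cycle red, choosing it not to contain $a_0$. To obtain $M_{n+1}$ from $M_n$, do the following.
\begin{itemize}
\item For every vertex $x$ of $M_n$ add a \emph{copy} $x'$, joined to all neighbours of $x$ in $M_n$ including $x$ itself. The edge $x'y$ is red if and only if $xy$ is red.
\item Add a vertex $a_{n+1}$, joined to $a_n$ and to all the new copies. None of these edges is red.
\end{itemize}
Loops are never red, and distinct copies added in the same step are not adjacent. Let $M$ be the union of the $M_n$. Let $A$ be the smallest set of vertices which contains every $a_n$ and all copies of its own elements.

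\begin{lem}
\label{lem:red}
The red edges of $M$ form an even set, and no red edge has both ends in $A$.
\end{lem}

\begin{proof}
We prove both claims for $M_n$ by induction. They are clear for $M_0$. A closed walk of length $3$ which uses a loop traverses its other edge, if any, twice, so it suffices to look at triangles. A new triangle in $M_{n+1}$ has one of two forms. A triangle $x'yz$ with $y,z\in M_n$ has the same number of red edges as the closed walk $xyzx$ in $M_n$. A triangle $a_{n+1}a_nx'$ has no red edge, because no edge of $M_n$ at $a_n$ is red. Finally, if a new red edge $x'y$ had both ends in $A$, then so would the red edge $xy$.
\end{proof}

The vertices of $T$ are the pairs $(x,n)$ with $x\in M_n$, and we call $n$ the \emph{level}. Two vertices $(x,n)$ and $(y,m)$ are adjacent if $|n-m|\le1$ and $x$ is adjacent to $y$ in $M$. Each level is finite, so $T$ is locally finite. The graph $T^+$ is obtained by adding a vertex $\infty$ adjacent to all $(x,n)$ with $x\in A$. The idea of adding such a vertex to obtain a cop-win graph is taken from~\cite{ILW}.

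\begin{proof}[Proof of Theorem~\ref{thm:notlocal}]
Colour the edge between $(x,n)$ and $(y,m)$ red if $xy$ is red, and leave the edges at $\infty$ uncoloured. By Lemma~\ref{lem:red} the red edges of $T^+$ form an even set. The $4$-cycle on level $0$ has exactly one red edge, so by Lemma~\ref{lem:parity} it lies in no finite constructible subgraph of $T$ or $T^+$.

Next we show that on $T$ the cop catches the robber from any position
\begin{equation}
\label{eq:ahead}
\big((a_m,m),(x,n)\big)\quad\text{with }n\le m-2.
\end{equation}
She moves to $(x',m)$, where $x'$ is the copy of $x$ added in the step from $M_{m-1}$ to $M_m$. He moves to some $(y,k)$ with $k\le m-1$. Then $y$ is a neighbour of $x$ in $M_{m-1}$, so she can move to $(y,m)$. Now suppose that she is at $(y,l)$, that he is at $(y,k)$ with $k<l$, and that he moves to $(z,k')$. If $k'\ge l-1$, she catches him. Otherwise she moves to $(z,l-1)$, which is a vertex because $z\in M_{k'}$, and she is again directly above him. Her level cannot decrease forever, so he is caught.

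On $T$ the cop walks along the ray $(a_0,0),(a_1,1),\dots$ until a position of the form \eqref{eq:ahead} arises. If this never happens, the level of the robber tends to infinity and he visits each vertex only finitely often.

On $T^+$ she starts at $\infty$. Unless the robber is caught at once, he starts at some $(x,n)$ with $x\notin A$. She moves to $(a_{n+3},n+3)$. He cannot move to $\infty$, so the next position has the form \eqref{eq:ahead}, and she continues as above. After each of her subsequent moves her first coordinate is equal to his or is a copy of it. Thus she is adjacent to $\infty$ whenever he is, and a move to $\infty$ gets him caught as well.

On both graphs the cop's own vertex tells her which of these instructions applies. At $(x,m)$ she only has to check whether $x$ is $a_m$, a copy added in the last step of building $M_m$, or a vertex of $M_{m-1}$. So we have described strategies in the narrow sense.
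\end{proof}

The red edges define a non-zero class in the first cohomology of the clique complex with coefficients in $\mathbb Z/2$. Hence the clique complex of a cop-win graph need not even be simply connected.

\section{The complexity of being weakly cop-win}
\label{sec:complexity}

Identify a graph with vertex set $\N$ with its set of edges, so that these graphs form a copy of the Cantor space $2^\N$. Given $A\subseteq2^\N\times\N^\N$ and $x\in2^\N$, consider the game in which two players alternately name natural numbers $y_0,y_1,\dots$, and the first player wins if $(x,y)\in A$. The class $\GP$ consists of the sets
\[
\{x\in2^\N\mid\text{the first player has a winning strategy}\},
\]
where $A$ is an $F_{\sigma\delta}$ set, that is, a countable intersection of countable unions of closed sets.

\begin{thm}
\label{thm:complete}
The weakly cop-win graphs with vertex set $\N$ form a $\GP$ set. Conversely, for every $\GP$ set $B\subseteq2^\N$ there is a continuous map $x\mapsto G_x$, whose values are locally finite and locally constructible graphs with vertex set $\N$, such that $G_x$ is weakly cop-win if and only if $x\in B$.
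\end{thm}

We first simulate one particular kind of game. A \emph{node} is a finite sequence $s$ of pairs $(i,j)$ with $i\in\{0,1,2\}$ and $j\in\{0,1\}$. Its length is denoted by $|s|$, and its \emph{children} $s(i,j)$ are obtained by appending one pair. Fix a map $\pi$ from the nodes to $\N$ with $\pi(s)\le|s|$ for all $s$. In the game $\Gamma_\pi$, which starts at the empty node, Alice chooses $i$, then Bob chooses $j$, and the play moves from $s$ to $s(i,j)$. Alice wins if the values of $\pi$ along the play tend to infinity.

Put
\[
L_s=2\big(|s|-\pi(s)\big)+6.
\]
A vertex of the graph $G_\pi$ is a triple $(h,t,z)$. It consists of a \emph{height} $h\in\N$ and, for each node $s$, two coordinates $t_s\in\{0,\dots,L_s\}$ and $z_s\in\mathbb Z/4$, subject to the following conditions.
\begin{enumerate}[label=(V\arabic*)]
\item If $|s|>h$, then $t_s=0$ and $z_s=0$.
\item If $t_s>0$, then there is an $i$ with $z_{s(i,0)}=z_{s(i,1)}=0$.
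\end{enumerate}
Two vertices $(h,t,z)$ and $(h',t',z')$ are adjacent if $|h-h'|\le1$ and every node $s$ satisfies
\[
|t_s-t'_s|\le1\qquad\text{and}\qquad\big(z_s-z'_s\ne2\ \text{ or }\ t_s=t'_s=L_s\big).
\]
There are finitely many vertices of each height, so $G_\pi$ is locally finite.

Informally, the robber can hide on the $4$-cycle $z_s$ until the cop walks to the end of the corridor $t_s$. Pairs of coordinates of this kind appear in~\cite{ILW}. The new features are condition (V2) and the choice of $L_s$. The former makes the cop play a move for Alice when she enters the corridor. The latter gives the robber time for a round trip to height $\pi(s)$, but not much lower.

\begin{lem}
\label{lem:bob}
If Bob has a winning strategy in $\Gamma_\pi$, then $G_\pi$ is not weakly cop-win.
\end{lem}

\begin{proof}
The robber keeps all his $t$-coordinates at $0$, so (V2) does not restrict him. He is not adjacent to the cop if their $z_s$-coordinates differ by $2$ for some $s$, or if she has $t_s\ge2$ for some $s$. Say that he \emph{holds} $s$ if, after his move, his height is $|s|$, his $z$-coordinates vanish at all nodes of length other than $|s|$, and his $z_s$ differs from hers by $2$. He starts by holding the empty node.

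Suppose that he holds $s$ and the cop moves. If she now has $t_s<L_s$, then her $z_s$ has changed by at most $1$. He changes his in the same way and still holds $s$. If she has $t_s=L_s$, he goes on the following trip. He uses two moves to set all his $z$-coordinates to $0$, walks down to $(\pi(s),0,0)$, walks up to $(|s|+1,0,0)$, and uses two moves to set $z_u=2$ for all children $u$ of $s$. This takes $2(|s|-\pi(s))+5=L_s-1$ moves. After each of them the cop still has $t_s\ge2$, so he is not caught. At the end of the trip, (V2) gives an $i$ such that she has $z_{s(i,0)}=z_{s(i,1)}=0$. He regards $i$ as Alice's move and lets $j$ be Bob's answer. He now holds $s(i,j)$.

If he holds one node forever, he stays in a finite set of vertices. Otherwise he visits $(\pi(s),0,0)$ for every node $s$ of a play won by Bob. In both cases he visits some vertex infinitely often.
\end{proof}

Let $\sigma$ be a map from the nodes to $\{0,1,2\}$. The \emph{$\sigma$-children} of $s$ are $s(\sigma(s),0)$ and $s(\sigma(s),1)$. A \emph{$\sigma$-ray} is an infinite sequence of nodes, starting anywhere, in which each node is followed by one of its $\sigma$-children.

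\begin{lem}
\label{lem:alice}
The graph $G_\pi$ is locally constructible. If there is a map $\sigma$ such that $\pi$ tends to infinity along every $\sigma$-ray, then $G_\pi$ is weakly cop-win.
\end{lem}

\begin{proof}
For an arbitrary map $\sigma$ we describe a history dependent strategy, which suffices by Theorem~\ref{thm:countable}. Write $(h,t,z)$ for the vertex of the cop and $(\hat h,\hat t,\hat z)$ for that of the robber. Until her final descent, the cop increases $h$ by $1$ in every move.

\medskip\noindent\emph{Preparation.}
She starts at $(0,0,0)$ and keeps $t=0$ and $z=0$ until $h\ge\hat h$ after one of her moves. If this never happens, then $\hat h$ tends to infinity and she wins. Otherwise $h\ge\hat h$ holds after all her later moves.

Still keeping $z=0$, she then replaces every $t_u$ by $\min\{t_u+1,\hat t_u\}$ in each move. These moves are legal, because $t_u\le\hat t_u$ holds after each of them and (V2) is trivial for $z=0$. At first only finitely many $t$-coordinates differ from the robber's. A coordinate which agrees with his continues to agree, and any other increases until it does. Thus $t=\hat t$ after finitely many moves.

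\medskip\noindent\emph{Tasks.}
From now on let
\[
U=\{u\mid z_u\ne\hat z_u\},
\]
evaluated after the most recent move of the cop. After each of her moves we will have
\begin{equation}
\label{eq:invariant}
t_u\ge\hat t_u,\qquad\text{and}\qquad z_u=0\text{ whenever }\hat z_u=0,\qquad\text{for all }u.
\end{equation}
In particular, all nodes in $U$ have length at most $\hat h$. The play is divided into \emph{tasks}. Before and after each task we will have $t=\hat t$, and $z_u=0$ for all $u\in U$. All of this is true at the end of the preparation.

If $U$ is empty when a task is due to begin, the cop descends. She copies $\hat t$ and $\hat z$ and lowers $h$ by $1$ in each move, until she can catch the robber. This takes finitely many moves.

Otherwise she picks a node $s\in U$ of minimal length and performs the \emph{task for $s$}. Her default in each move is to set $t_u=\hat t_u$ for all $u$, to set $z_u=\hat z_u$ for $u\notin U$, and to keep $z_u=0$ for $u\in U$. She departs from the default only as described in the following three consecutive steps.
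\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item In two moves she brings $z_u$ to $0$ for both $\sigma$-children $u$ of $s$, and she keeps it there for the rest of the task. In the first move she sets $z_u=0$, unless $z_u=2$ and now $\hat z_u\ne0$, in which case she sets $z_u=1$. In the second move she sets $z_u=0$.
\item As long as $s\in U$, she increases $t_s$ by $1$ if $t_s<L_s$, and otherwise keeps $t_s=L_s$ and sets $z_s=\hat z_s$.
\item As long as $t_s>\hat t_s$ after her previous move, she replaces $t_s$ by $\max\{t_s-1,\hat t_s\}$.
\end{enumerate}

These rules preserve \eqref{eq:invariant} and change each $t$-coordinate by at most $1$. Consider a move in which some $z_u$ changes by $2$. Either this is the last move of Step~2, where $t_s=L_s$ before and after, or the cop is copying a change of $\hat z_u$ by $2$. The latter includes a change from $2$ to $0$ in Step~1, since $z_u=2$ at the start of a task implies $u\notin U$. When she copies such a change, $\hat t_u=L_u$ before and after it, and by \eqref{eq:invariant} the same holds for $t_u$. So the conditions for adjacency are met.

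Her new triple is also a vertex. For (V1), note that $h\ge\hat h$, that $h\ge|s|$, and that apart from $t_s$ her coordinates vanish wherever the robber's do. At a node $u$ with $t_u=\hat t_u$, condition (V2) is inherited from the robber's vertex by \eqref{eq:invariant}. The only other case is $u=s$ in Steps 2 and 3, where it holds with $i=\sigma(s)$.

Step~2 takes at most $L_s+1$ moves and Step~3 takes at most $L_s$ moves. So the task ends, and it does so with $t=\hat t$, with $z_u=0$ for all $u\in U$, and with $s\notin U$. The only nodes which can enter $U$ during the task are the $\sigma$-children of $s$. Hence between any two tasks for the same node there is a task for its parent. By induction on the length, there are only finitely many tasks for each node.

\medskip\noindent\emph{Local constructibility.}
On the finite subgraph induced by the vertices of height at most $n$, let the cop start at $(n,0,0)$ and play as above, except that she keeps $h=n$ until her descent. All tasks are for nodes of length at most $n$, so there are finitely many tasks and the robber is caught. By Theorems~\ref{thm:countable} and~\ref{thm:finite} this subgraph is constructible.

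\medskip\noindent\emph{The strategy is weakly winning.}
Now let $\pi$ tend to infinity along every $\sigma$-ray. Suppose that the robber is never caught and visits a vertex of height $k$ infinitely often. Then there are infinitely many tasks, and from some time on all of them are for nodes of length greater than $k$. We consider only these tasks. Since the cop always picks a shortest node, $U$ contains no node of length at most $k$ during any of them. Infinitely many of them contain a move of the robber to height $k$. Let $s_1,s_2,\dots$ be the nodes of those tasks, in order.

Let $s=s_n$. After the cop has answered the robber's move to height $k$ during this task, $U$ is empty. So every node which lies in $U$ at a later time is obtained from $s$ by passing to a $\sigma$-child one or more times. This applies to $s_{n+1}$, and hence all the $s_n$ lie on one $\sigma$-ray.

It remains to bound $\pi(s)$. At the start of the task we have $s\in U$, and thus $\hat h\ge|s|$. Consider the first move of the robber in this task to height $|s|-1$. After the cop's answer we have $s\notin U$. What remains of the task is at most one move of Step~1 and at most $L_s$ moves of Step~3, so the robber makes at most $L_s+1$ further moves in it. At the end of the task $U$ is non-empty, because he is never caught. It then contains a child of $s$, so $\hat h\ge|s|+1$. He has therefore gone from height $|s|-1$ to height $k$ and on to height $|s|+1$, which gives
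\[
2(|s|-k)\le L_s+1=2\big(|s|-\pi(s)\big)+7.
\]
Thus $\pi(s_n)\le k+3$ for all $n$, contradicting the assumption on $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
For the first claim let two players name the successive vertices of the cop and the robber, where the first illegal move before a capture loses. For each vertex, being visited only finitely often is an $F_\sigma$ condition. It follows that the pairs consisting of a graph and a play won by the cop form an $F_{\sigma\delta}$ set. By Theorem~\ref{thm:countable} the first player has a winning strategy exactly if the graph is weakly cop-win.

Now let $B$ be defined by the $F_{\sigma\delta}$ set $A$. We may assume that the players choose bits. Indeed, let a player name the number $n$ by playing $n$ zeros followed by a one, while the opponent's bits are ignored, and let a player who never completes a number lose. This does not change the winner. The plays in which the second player fails to complete a number form an $F_\sigma$ set, and decoding is continuous on the $G_\delta$ set of plays in which nobody fails. So the new winning set is again $F_{\sigma\delta}$. We denote it by $A$ and regard a play $y$ as a sequence of pairs of bits.

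The complement of $A$ is a union of $G_\delta$ sets $D_0,D_1,\dots$. For each $k$ there is a set $R_k$ such that $(x,y)\in D_k$ if and only if $(x|_n,y|_n)\in R_k$ for infinitely many $n$, where $|_n$ denotes the initial segment of length $n$. To see this, write $D_k$ as a decreasing intersection of open sets $O_m$. For a pair of initial segments of length $n$, count the $m<n$ such that $O_m$ contains all its extensions. Let $R_k$ consist of the pairs for which this count is larger than it was at length $n-1$.

For a sequence $p$ of $n$ pairs of bits put
\[
f_x(p)=\min\big(\{n\}\cup\{k\mid(x|_n,p)\in R_k\}\big).
\]
Then $(x,y)\in A$ if and only if $f_x(y|_n)$ tends to infinity.

We use Alice's third option to let her restart this game. For a node $s$ let $\bar s$ be the part of $s$ after its last entry with $i=2$, and let $\bar s=s$ if there is no such entry. Put $\pi_x(s)=f_x(\bar s)$ and $G_x=G_{\pi_x}$. Number the vertices of $G_x$ by increasing height, and lexicographically within each height. The part of $G_x$ up to height $n$ depends only on $x|_n$, so $x\mapsto G_x$ is continuous. Each $G_x$ is locally finite, and it is locally constructible by Lemma~\ref{lem:alice}.

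If $x\in B$, fix a winning strategy of the first player. Let $\sigma(s)$ be the move it prescribes after $\bar s$ if $\bar s$ is consistent with it, and let $\sigma(s)=2$ otherwise. A $\sigma$-ray restarts at most once and then follows the winning strategy, so $\pi_x$ tends to infinity along it. By Lemma~\ref{lem:alice}, $G_x$ is weakly cop-win.

If $x\notin B$, then the second player has a winning strategy, since games with a Borel winning set are determined~\cite{Ma}. Bob applies it to $\bar s$ and answers $i=2$ arbitrarily. If Alice restarts infinitely often, then $\pi_x$ takes the value $0$ infinitely often. Otherwise the play after her last restart follows the winning strategy of the second player. So Bob wins $\Gamma_{\pi_x}$, and $G_x$ is not weakly cop-win by Lemma~\ref{lem:bob}.
\end{proof}

Recall that a subset of $2^\N$ is \emph{analytic} if it is the projection of a closed subset of $2^\N\times\N^\N$, and \emph{coanalytic} if its complement is analytic. Both classes contain the Borel sets and are closed under continuous preimages, and neither contains the other~\cite[Section~14]{K}.

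\begin{cor}
\label{cor:analytic}
No analytic or coanalytic property of graphs with vertex set $\N$ is equivalent to being weakly cop-win, not even for locally finite, locally constructible graphs.
\end{cor}

\begin{proof}
Let $B$ be the projection of a closed set $C$. The winning condition $(x,(y_0,y_2,\dots))\in C$ shows that $B$ is in $\GP$, and the condition $(x,(y_1,y_3,\dots))\notin C$ shows the same for its complement. By Theorem~\ref{thm:complete}, a property as in the statement would make every analytic set coanalytic, or every coanalytic set analytic.
\end{proof}

Local constructibility is a Borel property. Consistent local constructibility and the hypothesis of Theorem~\ref{thm:confluent} are analytic. So is constructibility of locally finite graphs, because for these an order of type at most $\omega$ suffices~\cite{L}. Corollary~\ref{cor:analytic} shows that no refinement of these conditions which remains analytic can be both necessary and sufficient.

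\section{Uncountable graphs}
\label{sec:uncountable}

Theorem~\ref{thm:countable} does not extend to any uncountable cardinality.

\begin{thm}
\label{thm:uncountable}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a graph of cardinality $\aleph_1$ which is not weakly cop-win, but on which the cop has a weakly winning history dependent strategy.
\item There is a graph of cardinality $2^{\aleph_0}$ which is not weakly cop-win, but on which the cop has a weakly winning time dependent strategy.
\end{enumerate}
\end{thm}

Both graphs come from one construction. As in the reductions of Goldstein and Reingold~\cite{GR}, the cop steers the robber by guarding all but some of his exits. Let $X$ be a set, let $(X_u)$ be a family of subsets of $X$, and for each index $u$ let $\mathcal O_u$ be a non-empty family of subsets of $X_u$.

The graph $H$ contains $X$ as an independent set. For each index $u$ it contains a path $v^1_uv^2_uv^3_u$, whose two ends are joined to all of $X_u$. It also contains a clique $K$ with vertices $k^1_u,k^2_u,k^3_u$, and $k^O_u$, for all $u$ and all $O\in\mathcal O_u$. Their neighbours outside $K$ are as follows.
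\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
$k^1_u$: & the elements of $X_u$, all $v^3_w$, and all $v^1_w$ with $w\ne u$;\\
$k^2_u$: & the elements of $X_u$, and $v^1_u$;\\
$k^3_u$: & $v^1_u$ and $v^2_u$;\\
$k^O_u$: & the elements of $X_u\setminus O$, and $v^2_u$ and $v^3_u$.
\end{tabular}
\end{center}

Suppose that the cop is in $K$, the robber is in $X_u$, and it is her turn. If she moves to $k^1_u,k^2_u,k^3_u,k^O_u$ in this order, then to avoid capture he has to move to $v^1_u,v^2_u,v^3_u$ and then to an element of $O$. We say that she \emph{drives him through $u$ into $O$}. If he starts on one of the paths, the end of this sequence drives him into $X$. When she chooses $O$, the position no longer shows where in $X_u$ he came from, and the next lemma exploits this.

\begin{lem}
\label{lem:forget}
Assume that for every choice of sets $O_u\in\mathcal O_u$ there is an $x\in X$ which lies in $X_u$ for at least two indices $u$, and which lies in $O_u$ whenever it lies in $X_u$. Then $H$ is not weakly cop-win.
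\end{lem}

\begin{proof}
Let $S$ be a strategy. Put $O_u=O$ if $S(k^3_u,v^3_u)=k^O_u$, and choose $O_u$ arbitrarily if this move has another form. Take $x$ as in the assumption. The robber uses only $x$ and the paths whose index satisfies $x\in X_u$. After each of his moves he will be non-adjacent to the cop, and if he is at $v^3_u$, then she will be at $v^1_u$ or $k^3_u$.

Suppose that she has just moved to $c$, which is not his vertex. Note that $N(v^2_u)$ consists of $v^1_u,v^2_u,v^3_u,k^3_u$, and the vertices $k^O_u$.
\begin{itemize}
\item He is at $x$. If $c\notin N(x)$, he stays. Otherwise $c$ is one of $v^1_u,v^3_u,k^1_u,k^2_u,k^O_u$ for some $u$ with $x\in X_u$. If $c=k^1_u$, he moves to $v^1_u$. In the other cases he moves to $v^1_w$, where $w\ne u$ and $x\in X_w$.
\item He is at $v^1_u$. If $c\notin N(v^2_u)$, he moves to $v^2_u$. If $c$ is $v^3_u$ or some $k^O_u$, he stays. If $c$ is $v^2_u$ or $k^3_u$, he moves to $x$.
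\item He is at $v^2_u$. If $c\notin N(v^2_u)$, he stays. If $c$ is $v^3_u$ or some $k^O_u$, he moves to $v^1_u$. If $c$ is $v^1_u$ or $k^3_u$, he moves to $v^3_u$.
\item He is at $v^3_u$. If $c\notin N(v^2_u)$, he moves to $v^2_u$. If $c$ is $v^1_u$ or $k^3_u$, he stays. If $c=v^2_u$, he moves to $x$. If $c=k^O_u$, then the cop came from $k^3_u$, because $v^1_u$ is not adjacent to $c$. Hence $O=O_u$ contains $x$, so $c\notin N(x)$, and he moves to $x$.
\end{itemize}
He chooses his starting vertex by the first rule, unless the cop starts at $x$, in which case he starts at some $v^2_u$. He is never caught. Either he visits $x$ infinitely often, or he eventually stays on a single path of three vertices. So $S$ is not weakly winning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncountable}]
(a) Let $X$ be the set of countably infinite ordinals. For $\alpha<\omega_1$ put $X_\alpha=\{x\in X\mid x>\alpha\}$ and $\mathcal O_\alpha=\{X_\beta\mid\alpha\le\beta<\omega_1\}$. Given sets $O_\alpha=X_{f(\alpha)}$, there is an $x\in X$ with $f(\alpha)<x$ for all $\alpha<x$. By Lemma~\ref{lem:forget}, $H$ is not weakly cop-win.

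With memory, the cop starts in $K$ and gets the robber to some $x_1\in X$. Put $x_0=0$. When he is at $x_n\in X_{x_{n-1}}$, she drives him through $x_{n-1}$ into $X_{x_n}$. The sequence $(x_n)$ is strictly increasing, so he visits no vertex infinitely often.

(b) Let $X=2^\N$. For each finite binary sequence $u$ let $X_u$ be the set of its extensions, and put $\mathcal O_u=\{X_{u0},X_{u1}\}$. Given sets $O_u$, choose the bits of $x$ one at a time so that $x\in O_u$ for each initial segment $u$ of $x$. Again Lemma~\ref{lem:forget} shows that $H$ is not weakly cop-win.

Fix $a_0,a_1,\ldots\in2^\N$, any two of which differ in infinitely many places. The cop starts at a vertex $k^1_u$, stays in $K$, and leaves it only to catch the robber. In round $n$ she plays as follows.
\begin{itemize}
\item If he is at $v^1_u$ or $v^2_u$, she moves to $k^2_u$ or $k^3_u$ respectively.
\item If he is at $v^3_u$, she moves to $k^O_u$, where $O=X_{ub}$ and $b=a_n(|u|)$.
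\item Suppose that he is at $x\in X$. If she is at a vertex with superscript $O=X_w$ and $x\in X_w$, this defines $w$. Otherwise let $w$ be the empty sequence. Let $u$ be the shortest initial segment of $x$ with $|u|\ge|w|$ and $x(|u|)\ne a_{n+6}(|u|)$, and let $u=w$ if there is none. She moves to $k^1_u$.
\end{itemize}
This is a time dependent strategy. After the third rule has been applied in round $n$, the second rule is applied in round $n+6$. It drives the robber into $X_{w'}$, where $w'$ is $u$ followed by $a_{n+6}(|u|)$. Thus the successive sequences $w$ properly extend one another, and so do the successive sequences $u$. In particular, each path is used only finitely often.

If a suitable $u$ was found, then $x\notin X_{w'}$, and the robber never returns to $x$. If none was found, then $x$ agrees with $a_{n+6}$ in all but finitely many places, and for a given $x$ this holds for at most one $n$. Hence he visits each element of $X$ at most twice.
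\end{proof}

Part (b) disproves the conjecture on time dependent strategies from~\cite{L} in its general form.

\section{Outlook and open questions}

The locally finite graphs in Sections~\ref{sec:local} and~\ref{sec:complexity} have unbounded degrees. We do not know whether this can be avoided.

\begin{question}
Is every weakly cop-win graph of bounded degree locally constructible? Does Corollary~\ref{cor:analytic} hold for graphs of bounded degree?
\end{question}

The graphs of Theorem~\ref{thm:uncountable} show that (i) does not imply (ii) in Theorem~\ref{thm:countable} once countability is dropped. They leave open whether (ii) still implies (iii).

\begin{question}
Does every uncountable weakly cop-win graph have a linear dominating pair order?
\end{question}

Finally, the cardinality in Theorem~\ref{thm:uncountable}(b) is optimal under the continuum hypothesis, but perhaps not otherwise.

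\begin{question}
Can one prove without additional axioms that Theorem~\ref{thm:uncountable}\textup{(b)} holds for some graph of cardinality $\aleph_1$?
\end{question}

\end{document}
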